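\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Cyl{\mathcal C}
\def\re{\operatorname{Re}}
\def\meas{\operatorname{meas}}
\def\area{\operatorname{area}}
\def\dist{\operatorname{dist}}
\def\one{\mathbf 1}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\title[Growth and the measure of Julia sets]
{The exact growth condition for Julia sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function for which the set where
$|f(z)|>R$ has $N$ components, with bounded minimum modulus if $N=1$.
We determine all functions $\varepsilon\geq0$ for which the bound
$\log\log M(r,f)\leq(N/2+\varepsilon(r))\log r$ implies that the Julia set
and the escaping set of $f$ have positive Lebesgue measure.
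Earlier results of Aspenberg and Bergweiler and of Cui concern decreasing
$\varepsilon$ and functions whose critical and asymptotic values form a
bounded set. We need neither hypothesis. The proof is based on a stability
version of Carleman's differential inequality.
\end{abstract}

\maketitle

\section{Introduction and results}

The Julia set $J(f)$ of a transcendental entire function $f$ is the
complement of the largest open set in which the iterates $f^n$ are normal.
The escaping set $I(f)$ is the set where they tend to~$\infty$. We refer
to~\cite{Ber93,BR} for background.

McMullen~\cite{McM} showed that both sets have positive Lebesgue measure for
$f(z)=\sin(\alpha z+\beta)$, $\alpha\neq0$. These functions lie in the
Eremenko-Lyubich class $B$ of transcendental entire functions whose critical
and finite asymptotic values form a bounded set. For $f\in B$ one has
$I(f)\subset J(f)$; see~\cite{EL}.

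Aspenberg and Bergweiler~\cite{AB} found that in the class $B$ McMullen's
conclusion follows from a growth condition. Let $M(r,f)$ be the maximum
modulus of $f\in B$, and suppose that
\[
A_R=\{z\in\C:|f(z)|>R\}
\]
has $N$ components. By the Denjoy-Carleman-Ahlfors
theorem~\cite[Chapter~8]{Hay}, $\log\log M(r,f)-\frac12N\log r$ is bounded
below for large~$r$. It is proved in~\cite{AB} that $I(f)$ and $J(f)$ have
positive measure if
\begin{equation}\label{growth}
\log\log M(r,f)\leq\left(\frac N2+\varepsilon(r)\right)\log r
\end{equation}
for large $r$, where $\varepsilon=1/\Phi$ and $\Phi$ is an increasing solution
of Schr\"oder's equation for an exponential map. Cui~\cite{Cui} observed that
the proof works for decreasing $\varepsilon$ with
\begin{equation}\label{cui}
\sum_{n=1}^\infty\varepsilon(\exp^n 1)<\infty .
\end{equation}
Here and below $\exp^n$ and $\log^n$ denote iterates. He also constructed
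counterexamples with $N=1$ for sufficiently regular $\varepsilon$ for which
this series diverges.

Outside the class $B$, criteria for positive measure are due to
Sixsmith~\cite{Six}, Bergweiler and Chyzhykov~\cite{BC} and
Bergweiler~\cite{Ber18}. They require a special form or an asymptotic formula
for~$f$, or lower bounds for both $f$ and $f'/f$ off a small set.

We shall show that the hypothesis $f\in B$ can be removed from the theorem of
Aspenberg and Bergweiler, and we shall find all functions $\varepsilon$ for
which that theorem is true. Let $\varepsilon:[e,\infty)\to[0,\infty)$ be
arbitrary and put
\[
\varepsilon_*(r)=\frac1{\log r}\inf_{s\geq r}\varepsilon(s)\log s .
\]
Thus $\varepsilon_*\leq\varepsilon$, with equality if $\varepsilon(r)\log r$
is non-decreasing. The relevant condition is
\begin{equation}\label{cond}
\meas\left\{y\geq1:\sum_{n=1}^\infty\varepsilon_*(\exp^n y)<\infty\right\}>0 .
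\end{equation}

We denote the components of $A_R$ by $U_1,\dots,U_N$, and the supremum of
$|f(z)|$ for $z\in U_j$, $|z|=r$, by $M_j(r)$. The fast escaping set
$A(f)\subset I(f)$, introduced in~\cite{BH}, consists of the points $z$ for
which there is an $l$ with $|f^{n+l}(z)|\geq M^n(r,f)$ for all~$n$. Here $r$ is
large and $M^n$ is the $n$-th iterate of $M(\cdot,f)$.

\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function such that $A_R$ has $N$ components
for some $R>0$. If $N=1$, assume that $\min_{|z|=r}|f(z)|$ is bounded. Let
$\varepsilon$ satisfy~\eqref{cond}. If~\eqref{growth} holds for large~$r$ or,
more generally, if
\begin{equation}\label{growth2}
\frac1N\sum_{j=1}^N\log\log M_j(r)\leq\left(\frac N2+\varepsilon(r)\right)\log r
\end{equation}
for large $r$, then $A(f)\cap J(f)$ has positive Lebesgue measure.
\end{theorem}

Condition~\eqref{cond} is also necessary, even within the class~$B$.

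\begin{theorem}\label{thm2}
Let $N\geq1$ and suppose that $\varepsilon$ does not satisfy~\eqref{cond}.
Then there exists $f\in B$ such that $A_1$ has $N$ components,
\eqref{growth} holds for large~$r$, and $I(f)$ and $J(f)$ have measure zero.
\end{theorem}

Functions in $B$ have bounded minimum modulus, and for decreasing
$\varepsilon$ condition~\eqref{cui} implies~\eqref{cond}. So
Theorem~\ref{thm1} contains the result of~\cite{AB} and its extension
in~\cite{Cui}. The additional hypothesis for $N=1$ cannot be omitted, since
Bergweiler and Cui~\cite{BCui} have constructed functions of order less than
$\frac12$ for which $I(f)$ and $J(f)$ have measure zero.

Condition~\eqref{cond} does not even require $\varepsilon$ to be bounded. For
example, let $r_n=\exp^n1$ and $\varepsilon(r)=(\log r_n)^2/\log r$ for
$r_n\leq r<r_{n+1}$. Then $\varepsilon(r_n)=\log r_n$, but the series
in~\eqref{cond} converges for $1<y<e$.

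The analytic tool in~\cite{AB} is a refinement of an estimate of Carleman and
Tsuji~\cite[section~III.17]{Tsu}, which bounds the size of the set where $f$ is
small. We need to know how $\log\log|f|$ is distributed. After replacing $f(z)$
by $f(R_1z)/R_1$ with a large $R_1$, we may assume that
\begin{equation}\label{norm}
R<1,\qquad |f(0)|<1,\qquad\text{and}\quad
\sup_r\min_{|z|=r}|f(z)|<1\ \text{ if }N=1 .
\end{equation}
Throughout the paper we write $\rho=N/2$. Logarithmic area is the measure with
density $|z|^{-2}$.

\begin{theorem}\label{thm3}
Let $f$ be a transcendental entire function such that $A_R$ has $N$ components
and~\eqref{norm} holds. Then there are constants $x_0,C>0$ and locally Lipschitz
functions $\psi_1,\dots,\psi_N$ on $[x_0,\infty)$ with the following
properties. With $d=\sum_j\psi_j'-N\rho$ we have, almost everywhere,
\begin{equation}\label{psi}
\psi_j(x)\leq\log\log M_j(e^{x+1})+C,\quad\ \psi_j'\geq\tfrac12,\quad\
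\Big(\sqrt{\psi_j'}-\sqrt\rho\Big)^2\leq Cd .
\end{equation}
Moreover, let $I\subset[x_0,\infty)$ be a bounded interval, and let
$\lambda_{j,I}$ be the density of the image under $\log\log|f|$ of logarithmic
area on $\{z\in U_j:|f(z)|>1,\ \log|z|\in I\}$. Then
\begin{equation}\label{distr}
\int_\R\left(\sqrt{\lambda_{j,I}(y)}-\frac{\sqrt\pi}{\rho}\one_{\psi_j(I)}(y)\right)^2dy
\leq C\left(1+\int_Id\right).
\end{equation}
\end{theorem}

The left side of~\eqref{distr} is a squared Hellinger distance. This will allow
us to compare the orbits of $f$ with those of the real exponential function, by
an argument going back to Kakutani~\cite{Kak}.

Theorem~\ref{thm3} is proved in section~\ref{sec2} and Theorem~\ref{thm1} in
section~\ref{sec3}. The example required for Theorem~\ref{thm2} is given in
section~\ref{sec4}.

\section{Proof of Theorem~\ref{thm3}}\label{sec2}

We use Carleman's method, as in~\cite[section~III.17]{Tsu}
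and~\cite[section~8.1]{Hay}, but keep the non-negative terms which are usually
discarded. The letters $c$ and $C$ denote positive constants which may change
from line to line. We write $|I|$ for the length of an interval and
$B(\zeta,r)$ for a disk.

For finite measures with densities $\alpha$ and $\beta$ with respect to a common
measure, put
\[
D(\alpha,\beta)=\int\big(\sqrt\alpha-\sqrt\beta\big)^2 .
\]
Then $\sqrt D$ is a metric. By the Cauchy-Schwarz inequality, $D$ does not
increase when both measures are replaced by their images under a map. If
$\alpha$ is a restriction of~$\beta$, then $D(\alpha,\beta)$ is the mass
removed. Finally, if the total masses $\|\alpha\|$ and $\|\beta\|$ are positive,
then the triangle inequality in $L^2$ gives
\begin{equation}\label{normalize}
D\left(\frac\alpha{\|\alpha\|},\frac\beta{\|\beta\|}\right)
\leq\frac{4D(\alpha,\beta)}{\|\beta\|}.
\end{equation}

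We work on the cylinder $\Cyl=\C/2\pi i\Z$ with coordinate $\zeta=x+i\theta$. Put
$u_j(\zeta)=\log^+|f(e^\zeta)|$ if $e^\zeta\in U_j$, and $u_j(\zeta)=0$ otherwise.
By~\eqref{norm}, $u_j$ is subharmonic and locally Lipschitz, and it vanishes for
$x$ near $-\infty$. As $f$ is unbounded in $U_j$, there is an $x_0>0$ such that on
every circle $\re\zeta=x\geq x_0$ each $u_j$ takes positive values and also has a
zero. Let $\ell_j(x)$ be the length of the part of this circle where $u_j>0$. Then
$\sum_j\ell_j\leq2\pi$.

We omit the index $j$ when possible. Let
\[
m(x)=\int_0^{2\pi}u(x+i\theta)^2d\theta .
\]
The gradient of $u^2$ is locally Lipschitz and $\Delta u^2=2|\nabla u|^2$. Thus
$m'=2\int uu_x\,d\theta$ is locally Lipschitz and $m''=2\int|\nabla u|^2d\theta$
almost everywhere. In particular, $m$ is convex and $m'>0$ on $[x_0,\infty)$.
There we define
\[
\psi=\frac12\log\frac{m'}{2\rho},\qquad a=\frac{m'}{2m},\qquad
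b=\frac\pi\ell\geq\frac12
\]
and
\begin{equation}\label{delta}
\delta=\frac1m\int(u_x-au)^2d\theta+\left(\frac1m\int u_\theta^2\,d\theta-b^2\right).
\end{equation}
The term in brackets is non-negative by Wirtinger's inequality. We have
$m''/(2m)=a^2+b^2+\delta$ and hence
\[
\psi'=\frac{m''}{2m'}=b+\frac{(a-b)^2+\delta}{2a}\geq\frac12 .
\]
Summing over $j$ and using $2\rho^2=N\rho$, we obtain the identity
\begin{equation}\label{identity}
d=\sum_{j=1}^N\left(\frac{(a_j-b_j)^2+\delta_j}{2a_j}+\frac{(b_j-\rho)^2}{b_j}\right)
+\frac{\rho^2}\pi\left(2\pi-\sum_{j=1}^N\ell_j\right),
\end{equation}
in which all terms are non-negative. The first inequality in~\eqref{psi} follows
from $m'(x)\leq m(x+1)$. Since $m''\geq m'$, the function $m'-m$ is
non-decreasing. We therefore have
\begin{equation}\label{energy}
m\leq Cm'=2\rho Ce^{2\psi},\qquad\int|\nabla u|^2d\theta=2\rho\psi'e^{2\psi}.
\end{equation}

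The next lemma shows that $e^{-\psi}u$ is, up to rearrangement, close to a sine
function on the circles where $d$ is small. Let
$w_b(\theta)=\sqrt{2b/\pi}\,\sin b\theta$ and $\gamma=\sqrt{2\rho^3/\pi}$. For
$t\geq0$ put
\[
\Lambda_x(t)=\int_0^{2\pi}\big(e^{-\psi(x)}u(x+i\theta)-t\big)^+d\theta,\qquad
\Lambda(t)=\int_0^{\pi/\rho}(w_\rho(\theta)-t)^+d\theta .
\]

\begin{lemma}\label{circle}
For almost all $x\geq x_0$ the four quantities
\[
\big(\sqrt{\psi'}-\sqrt\rho\big)^2,\quad
\int_{u>0}\big(e^{-\psi}|\nabla u|-\gamma\big)^2d\theta,\quad
\left(\ell-\frac{2\pi}N\right)^2,\quad 2\pi-\sum_{j=1}^N\ell_j
\]
are at most $Cd(x)$. If $d(x)\leq1$, then also $u(x+i\theta)\leq Ce^{\psi(x)}$ for
all~$\theta$ and $|\Lambda_x(t)-\Lambda(t)|\leq C\sqrt{d(x)}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The bound for the fourth quantity is contained in~\eqref{identity}. If $d>1$, the
other three follow from $\psi'\leq d+N\rho$ and~\eqref{energy}.

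Let $d\leq1$. By~\eqref{identity}, $b$ and then $a$ lie between positive
constants, and
\[
|a-\rho|+|b-\rho|+\sqrt\delta+|\psi'-\rho|\leq C\sqrt d .
\]
This bounds the first and third quantities. Now place the arcs on which $u>0$ end
to end. This turns $e^{-\psi}u$ into a function $v$ on $[0,\ell]$ which vanishes at
both endpoints. Write $v=\sum_{k\geq1}c_k\sqrt{2/\ell}\,\sin kb\theta$. Then
$c_1\geq0$ and, by~\eqref{delta},
\[
\sum_kc_k^2=me^{-2\psi}=\frac\rho a,\qquad
b^2\sum_k(k^2-1)c_k^2\leq\frac{\rho\delta}a .
\]
Hence $v-w_b$ and $v'-w_b'$ have $L^2$-norm $O(\sqrt d)$ on $[0,\ell]$, and so
$\max|v-w_b|=O(\sqrt d)$. Together with $|b-\rho|\leq C\sqrt d$, this gives the
last two assertions. By~\eqref{delta}, $e^{-\psi}(u_x-au)$ also has $L^2$-norm
$O(\sqrt d)$. So the rearranged vector $e^{-\psi}\nabla u$ is within $O(\sqrt d)$
in $L^2$ of $(bw_b,w_b')$, which has constant length
$\sqrt{2b^3/\pi}=\gamma+O(\sqrt d)$.
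\end{proof}

This proves~\eqref{psi}. In particular,
\begin{equation}\label{psiprime}
|\psi'-\rho|\leq C\big(\sqrt d+d\big).
\end{equation}

To prove~\eqref{distr} we replace area by a weighted Dirichlet integral, for which
the distribution of $u$ can be computed exactly. Let $I=[x_1,x_2]$ and
$I^*=\{s\in I:d(s)\leq1\}$. Note that $\psi'\leq C$ on~$I^*$. Define a measure
$\nu$ on $\Cyl$ by
\[
d\nu=\phi(x)|\nabla u|^2dx\,d\theta,\qquad
\phi(x)=\int_{I^*}(s-x)^+e^{-2\psi(s)}\psi'(s)\,ds .
\]
Let $\nu_0$ be $\rho^2/(2\pi)$ times area on $\{\zeta:u(\zeta)>0,\ x\in I\}$.

\begin{lemma}\label{weight}
We have $D(\nu,\nu_0)\leq C(1+\int_Id)$.
\end{lemma}

\begin{proof}
For $s\geq x\geq x_0$ we have $e^{-2(\psi(s)-\psi(x))}\leq e^{-(s-x)}$. The
measure $\nu$ vanishes for $x>x_2$. By~\eqref{energy}, its mass in $x<x_1$ is
\[
\frac12\int_{I^*}\big((s-x_1)m'(x_1)+m(x_1)\big)e^{-2\psi(s)}\psi'(s)\,ds\leq C .
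\]
On $I$ the function $\omega=\phi e^{2\psi}$ is bounded. We compare it with
\[
\frac1{4\rho}=\int_x^\infty(s-x)e^{-2\rho(s-x)}\rho\,ds .
\]
Since
\[
\left|e^{-2(\psi(s)-\psi(x))}-e^{-2\rho(s-x)}\right|\leq2e^{-(s-x)}\int_x^s|\psi'-\rho| ,
\]
and since $d>1$ on $I\setminus I^*$, we deduce from~\eqref{psiprime} that
\[
\left|\omega(x)-\frac1{4\rho}\right|\leq
C\int_x^{x_2}\big(\sqrt{d(s)}+d(s)\big)e^{-(s-x)/2}ds+Ce^{-(x_2-x)/2}.
\]
We apply the Cauchy-Schwarz inequality to the term with $\sqrt d$. As the left
side is bounded, we find that
\[
\left(\sqrt{\omega(x)}-\frac1{\sqrt{4\rho}}\right)^2\leq
C\int_x^{x_2}d(s)e^{-(s-x)/2}ds+Ce^{-(x_2-x)/2}.
\]
The integral of the right side over $I$ is at most $C(1+\int_Id)$. Where $u>0$ and
$x\in I$, the square roots of the densities of $\nu$ and $\nu_0$ are
$\sqrt\omega\,e^{-\psi}|\nabla u|$ and $\gamma/\sqrt{4\rho}$. The conclusion now
follows from Lemma~\ref{circle}.
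\end{proof}

Let $\Psi\in C^2[0,\infty)$ vanish near $0$. Then
$\Delta\Psi(u)=\Psi''(u)|\nabla u|^2$, and integrating twice we get
\[
\begin{aligned}
\int_\Cyl(s-x)^+\Psi''(u)|\nabla u|^2dx\,d\theta
&=\int_0^{2\pi}\Psi(u(s+i\theta))\,d\theta\\
&=\int_0^\infty\Psi''(t)\,e^{\psi(s)}\Lambda_s\big(te^{-\psi(s)}\big)\,dt .
\end{aligned}
\]
It follows that the image of $\nu$ under $\log u$ has the density
\[
\chi(y)=\int_{I^*}\kappa_s(y-\psi(s))\psi'(s)\,ds,\qquad\text{where }
\kappa_s(y)=e^y\Lambda_s(e^y).
\]
Put $\kappa(y)=e^y\Lambda(e^y)$, so that
$\int\kappa=\frac12\int_0^{\pi/\rho}w_\rho^2=\frac12$. For almost all $s\in I^*$,
Lemma~\ref{circle} yields
\[
\kappa(y)+\kappa_s(y)\leq Ce^{-|y|},\qquad
|\kappa_s(y)-\kappa(y)|\leq C\sqrt{d(s)}\,e^{-|y|}.
\]
Young's inequality for convolutions now gives
\[
\begin{aligned}
\big\|\chi-\kappa*\one_{\psi(I^*)}\big\|_2^2&\leq C\int_{I^*}d(s)\psi'(s)\,ds\leq C\int_Id,\\
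\big\|\kappa*\one_{\psi(I\setminus I^*)}\big\|_2^2&\leq\int_{I\setminus I^*}\psi'(s)\,ds\leq C\int_Id .
\end{aligned}
\]
Because the kernels decay exponentially, we also have
$\|\kappa*\one_{\psi(I)}-\frac12\one_{\psi(I)}\|_2\leq C$ and
$\int_{\R\setminus\psi(I)}\chi\leq C$. Hence
\[
D\big(\chi,\tfrac12\one_{\psi(I)}\big)\leq
2\int_{\psi(I)}\big(\chi-\tfrac12\big)^2+\int_{\R\setminus\psi(I)}\chi
\leq C\left(1+\int_Id\right).
\]
The image of $\nu_0$ under $\log u$ has the density $\rho^2\lambda_{j,I}/(2\pi)$.
So the last inequality and Lemma~\ref{weight} give~\eqref{distr}, and
Theorem~\ref{thm3} is proved.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We begin with a lemma which turns estimates for mean values into convergence along
almost every orbit. We use L\'evy's form of the Borel-Cantelli
lemma~\cite[Chapter~VII, \S5]{Shi}: if $(\mathcal F_n)$ is a filtration and the
random variables $X_n\geq0$ are uniformly bounded and $\mathcal F_n$-measurable,
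then almost surely $\sum X_n$ converges if and only if
$\sum\mathbb E(X_{n+1}\mid\mathcal F_n)$ does.

\begin{lemma}\label{bc}
Let $y_*\geq1$ and let $E\in C^1[y_*,\infty)$ satisfy $E(y)\geq2y$, $E'\geq2$ and
$c\leq E'/E\leq C$, with $\log E'$ Lipschitz. Let $g_1,g_2\geq0$ be bounded and
measurable. Suppose that $e^{Ct}g_1(t)$ is non-decreasing for large $t$ and that
\begin{equation}\label{means}
\int_Y^{2Y}g_2\leq C\int_{Y/C}^{CY}g_1
\end{equation}
for large $Y$. Then $\sum g_2(E^n(y))<\infty$ for almost every $y$ for which
$\sum g_1(E^n(y))<\infty$.
\end{lemma}

\begin{proof}
The hypotheses imply that the inverse of $E^n$ has bounded distortion on
intervals of bounded length, uniformly in~$n$. Let $y$ be uniformly distributed in
an interval of length~$1$, and put $y_n=E^n(y)$. Fix $L\geq1$ and one of the grids
$L\Z$ and $L/2+L\Z$. Let $P(t)$ be the interval of the grid which contains~$t$, and
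let $\mathcal F_n$ be generated by $P(y_0),\dots,P(y_n)$.

The probability that $y_k$ is within $k^{-2}$ of the grid is $O(k^{-2})$. So
almost surely its distance from the grid is at least $c(y)(k+1)^{-2}$ for all~$k$,
with $c(y)>0$. On the other hand, $E^{k-n}(P(y_n))$ has length
$O(1/y_n)=O(2^{-n})$ for $k<n$. Thus almost surely, for large~$n$, the atom of
$\mathcal F_n$ containing $y$ is $E^{-n}(P(y_n))$. For such $n$ and any $g\geq0$,
\begin{equation}\label{condexp}
\mathbb E\big(g(y_{n+1})\mid\mathcal F_n\big)\quad\text{is comparable to}\quad
\frac1{y_{n+1}}\int_{E(P(y_n))}g .
\end{equation}

The function $\tilde g(t)=g_1(\inf P(t))$ satisfies
$e^{-CL}g_1(t-L)\leq\tilde g(t)\leq e^{CL}g_1(t)$ for large~$t$, and
$\tilde g(y_n)$ is $\mathcal F_n$-measurable. We apply L\'evy's lemma to
$\tilde g(y_n)$ for both grids. One of the two intervals $P(y_n)$ contains
$(y_n-L/4,y_n+L/4)$, and its image contains $(e^{-cL/4}y_{n+1},e^{cL/4}y_{n+1})$.
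Letting $L$ run through the integers, we find that almost surely the convergence of
$\sum g_1(y_n)$ implies
\[
\sum_n\frac1{y_n}\int_{y_n/A}^{Ay_n}g_1<\infty\qquad\text{for all }A>1 .
\]
By~\eqref{means} the same then holds for $g_2$. By~\eqref{condexp}, the numbers
$e_n=\mathbb E(g_2(y_{n+1})\mid\mathcal F_n)$ then have a finite sum. Finally, for
every $A$ the expectation of
$\sum_ng_2(y_{n+1})\one_{\{e_0+\dots+e_n\leq A\}}$ is at most~$A$. So
$\sum g_2(y_n)$ converges almost surely where $\sum e_n$ does.
\end{proof}

Let now $f$ be as in Theorem~\ref{thm1}. We conjugate $f$ so that~\eqref{norm}
holds, and use the notation of section~\ref{sec2}. Put
\[
H(x)=1+\int_{x_0}^xd,\qquad h_0(x)=x\,\varepsilon_*(e^x).
\]
Both functions are non-decreasing. By~\eqref{growth2} and~\eqref{psi} we have
$H(x)\leq N\varepsilon(r)\log r+C$ with $r=R_1e^{x+1}$. As $H$ is non-decreasing,
$\varepsilon$ may be replaced by $\varepsilon_*$ here. Hence
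\begin{equation}\label{Hh}
H(x)\leq Nh_0(2x)+C
\end{equation}
for large $x$. From~\eqref{psi} and~\eqref{psiprime} we obtain, again for
large~$x$,
\begin{equation}\label{shift}
x\leq3\psi_j(x),\qquad|\psi_j(x)-\rho x|\leq C\left(H(x)+\sqrt{xH(x)}\right).
\end{equation}
The errors at scale $t$ will be measured by
\[
g(t)=\min\left\{1,\frac{H(9t)}t+\frac1{\log t}\right\}.
\]
Note that $tg(t)$ is non-decreasing for large $t$.

Following~\cite{EL} we consider $F(\zeta)=\log f(e^\zeta)$, as a map into~$\Cyl$.
Where $u_j>0$ we have $\re F=u_j$ and $|F'|=|\nabla u_j|$. As in~\cite{McM}, the
set of positive measure will be built from preimages of rectangles. Since we know
nothing about the singular values of~$f$, we first have to show that there are
enough univalent preimages.

From now on $I$ and $I'$ denote intervals of the form $[k\log k,(k+1)\log(k+1))$,
with $k$ large. With $x_I=\min I$ we have $|I|\sim\log x_I$. Put
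\[
\bar d(I)=\frac1{|I|}\left(1+\int_Id\right).
\]
A \emph{state} is a pair $s=(j,I)$ with $1\leq j\leq N$. We put
\[
V_s=\psi_j(I),\qquad\Omega_s=\{\zeta\in\Cyl:u_j(\zeta)>0,\ \re\zeta\in I\}.
\]
We call $I$ and $s$ \emph{regular} if $\bar d(I)\leq c_0$, where $c_0<1$ is a
sufficiently small positive constant. This forces $x_I$ to be large. For
regular~$s$,
\begin{equation}\label{length}
\tfrac12|I|\leq|V_s|\leq C|I|\leq C\log y\qquad\text{for all }y\in V_s .
\end{equation}

Let $s=(j,I)$ be regular. A \emph{tile} of type $(s,I')$ is a domain
$P\subset\Omega_s$ which $F$ maps conformally onto the interior of the rectangle
$\{x\in I',\ 0<\theta<2\pi\}$, and on which
\begin{equation}\label{tile}
\sup_P|F'|\leq\left(1+\frac1{x_I}\right)\inf_P|F'|,\qquad|F'|\geq c_1\re F .
\end{equation}
Distinct tiles are disjoint. Let $G_s$ be the union of the tiles of all types
$(s,I')$.

\begin{lemma}\label{tiles}
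If $c_0$ and $c_1$ are small enough, then
$\area(\Omega_s\setminus G_s)\leq C|I|\bar d(I)$ for every regular state
$s=(j,I)$.
\end{lemma}

\begin{proof}
We omit the index $j$ and put $X=e^{\psi(x_I)}$ and $r=X^{-2/3}$.
By~\eqref{shift} and~\eqref{length} we have $X\geq e^{x_I/3}$ and
$X\leq e^\psi\leq X^{1+o(1)}$ on~$I$, as $x_I\to\infty$. By Lemma~\ref{circle}
and~\eqref{distr}, all $\zeta=x+i\theta\in\Omega_s$ outside a set of area
$C|I|\bar d(I)$ satisfy
\[
\dist(x,\partial I)\geq1,\quad d(x)\leq1,\quad\log u(\zeta)\in V_s,\quad
|F'(\zeta)|\geq\tfrac12\gamma e^{\psi(x)}.
\]
For these points $X\leq u(\zeta)\leq Ce^{\psi(x)}\leq C|F'(\zeta)|$.
By~\eqref{energy}, $\int_{\Omega_s}|\nabla u|^2\leq X^{2+o(1)}$. So Fubini's
theorem shows that, after removing a further set of area at most
$X^{-1/12+o(1)}\leq1$, we also have
\begin{equation}\label{local}
\int_{B(\zeta,2r)}|\nabla u|^2\leq X^{3/4}.
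\end{equation}
We show that almost every remaining point $\zeta$ lies in a tile.

Suppose that $u$ has a zero in $B(\zeta,r)$. Then for almost every $t\in(0,X)$ a
smooth component of the level set $\{u=t\}$ meets $B(\zeta,r)$. There are two
cases. Either it is a closed curve in $B(\zeta,2r)$. Then the integral of
$|\nabla u|$ along it is the increase of $\arg f$, and so is at least $2\pi$. Or
it has length at least $r$ in $B(\zeta,2r)$. One of the two cases occurs for a set
of $t$ of measure at least $X/2$. In the first case, the coarea formula shows that
the integral in~\eqref{local} is at least $\pi X$. In the second case it gives
$\int_{B(\zeta,2r)}|\nabla u|\geq rX/2$, so that the integral in~\eqref{local} is
at least $X^2/(16\pi)$. Both contradict~\eqref{local}.

Thus $u>0$ in $B(\zeta,r)$, and $F$ lifts to a holomorphic function there.
By~\eqref{local} and Cauchy's estimates, $|F''|\leq Cr^{-2}X^{3/8}=CX^{41/24}$ in
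$B(\zeta,r/2)$. Hence
\[
|F'-F'(\zeta)|\leq CX^{23/24}\leq CX^{-1/24}|F'(\zeta)|
\quad\text{in }B(\zeta,X^{-3/4}).
\]
So the lift is univalent in this disk, and the image contains
$B(F(\zeta),cX^{1/4})$. Apart from a null set of points $\zeta$, the point
$F(\zeta)$ is interior to a lift of one of our rectangles. This rectangle has
diameter $O(\log X)$, and its preimage in $B(\zeta,X^{-3/4})$ is a tile.
\end{proof}

We next describe the passage from one state to the next by transition
probabilities. Put $\alpha(j,I)=\area(G_{(j,I)})/(2\pi|I|)$ if $I$ is regular, and
$\alpha(j,I)=0$ otherwise. To account for the points not in a tile we add the pairs
$(0,I)$, and put $\alpha(0,I)=1-\sum_{j=1}^N\alpha(j,I)$. Let $\alpha^0(0)=0$ and
$\alpha^0(j)=1/N$ for $1\leq j\leq N$. For regular $I$, Lemmas~\ref{circle}
and~\ref{tiles} give $\alpha(0,I)\leq C\bar d(I)$ and
$|\alpha(j,I)-1/N|\leq C\bar d(I)^{1/2}$ for $j\geq1$. Thus, for all~$I$,
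\begin{equation}\label{alpha}
D\big(\alpha(\cdot,I),\alpha^0\big)\leq C\min\{1,\bar d(I)\}.
\end{equation}

Let $s=(j,I)$ be regular. As $c_0$ is small, $G_s$ has positive area. Let
$\pi_s(I')$ be the proportion of this area taken up by the tiles of type $(s,I')$,
and let $\pi_s^0(I')=|V_s\cap\log I'|/|V_s|$. By~\eqref{distr},
Lemma~\ref{tiles} and~\eqref{normalize},
\begin{equation}\label{pi}
D(\pi_s,\pi_s^0)\leq C\bar d(I).
\end{equation}
We define two probability distributions on the pairs $s'=(j',I')$ by
\[
p_s(s')=\pi_s(I')\alpha(s'),\qquad q_s(s')=\frac{|V_s\cap\log V_{s'}|}{N|V_s|},
\]
with $q_s(0,I')=0$. The first one describes~$F$. The second one describes the real
exponential function, together with a random choice of~$j'$.

\begin{lemma}\label{pq}
For every regular state $s=(j,I)$ we have
\[
D(p_s,q_s)\leq C\bar d(I)+\frac C{|V_s|}\int_{V_s}g(e^y)\,dy .
\]
\end{lemma}

\begin{proof}
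Write $V=V_s$ and $S=1+\int_Vg(e^y)\,dy$. Since $1/|V|\leq2\bar d(I)$, we may admit
errors of size $CS/|V|$. We have $g(e^k)\leq e\,g(e^y)$ for $k\leq y\leq k+1$. Hence
\begin{equation}\label{blocks}
\sum g(e^k)\leq CS,
\end{equation}
where the sum is over the integers $k$ within a fixed distance of~$V$.

Let $p^0(j',I')=\pi_s^0(I')\alpha^0(j')$. By~\eqref{alpha} and~\eqref{pi},
\[
D(p_s,p^0)\leq C\bar d(I)+\frac C{|V|}\sum_{I'}|V\cap\log I'|\min\{1,\bar d(I')\}.
\]
There are $O(e^k/k)$ intervals $I'$ which meet $[e^k,e^{k+1}]$. Their contribution
to the last sum is bounded, and it is also at most
$Ce^{-k}\sum(1+\int_{I'}d)$. So it is at most $Cg(e^k)$, and by~\eqref{blocks} the
whole sum is at most~$CS$.

To compare $p^0$ with $q_s$ we fix $j'\geq1$ and write $\psi=\psi_{j'}$. Consider
the measures
\[
d\beta_1=\one_V(\log x)\frac{dx}x,\qquad
d\beta_2=\one_V(\log\psi(x))\frac{\psi'(x)}{\psi(x)}\,dx .
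\]
We have $\beta_1(I')=N|V|p^0(j',I')$ and $\beta_2(I')=N|V|q_s(j',I')$. It thus
suffices to show that $D(\beta_1,\beta_2)\leq CS$.

Let $Z=\{x:H(x)>c_2x\}$. By~\eqref{shift} we can choose $c_2\in(0,1)$ such that
$\frac12\rho x\leq\psi(x)\leq2\rho x$ for $x\notin Z$. If $x\in Z$, then
$g(x)\geq c$. Also $\psi(x)\leq CH(x)\leq CH(3\psi(x))$, so that
$g(\psi(x))\geq c$. Hence $\beta_1(Z)+\beta_2(Z)\leq CS$.

Outside $Z$, both measures are carried by points $x$ for which $\log x$ is within a
bounded distance of~$V$. The two indicator functions differ there only if $\log x$
is within a bounded distance of an endpoint of~$V$, and the integral of $1/x$ over
these $x$ is bounded. Finally, \eqref{psi} and~\eqref{shift} give
\[
\left(\sqrt{\frac{\psi'(x)}{\psi(x)}}-\frac1{\sqrt x}\right)^2
\leq\frac Cx\left(d(x)+\frac{H(x)}x\right)\quad\text{for }x\notin Z .
\]
The integral of the right side over $[e^k,e^{k+1}]\setminus Z$ is at most
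\[
Ce^{-k}\min\{H(e^{k+1}),e^{k+1}\}\leq Cg(e^k).
\]
Now~\eqref{blocks} completes the proof.
\end{proof}

We now use~\eqref{cond}. For large $y$ and $1\leq j\leq N$, let $s(j,y)=(j,I)$ be
the state $s$ with $y\in V_s$. With this $s$ and $I$ we define three functions:
\begin{itemize}
\item $g_{1,j}(y)=\min\{1,\bar d(I)\}$;
\item $g_{2,j}(y)=1$ if $\dist(y,\partial V_s)\leq1$, and $g_{2,j}(y)=0$ otherwise;
\item $g_{3,j}(y)=|V_s|^{-1}\int_{V_s}g(e^t)\,dt$ if $s$ is regular, and
$g_{3,j}(y)=0$ otherwise.
\end{itemize}
Let $\Sigma$ be the sum of $g$ and these $3N$ functions.

\begin{lemma}\label{summable}
The series $\sum_n\Sigma(\exp^ny)$ converges on a set of positive measure.
\end{lemma}

\begin{proof}
Call a function negligible if its sum along the orbit $(\exp^ny)$ converges for
almost every $y$ in the set in~\eqref{cond}. We apply Lemma~\ref{bc} with $E=\exp$.
The function $g_0(t)=\min\{1,h_0(t)/t+1/\log t\}$ is negligible, and $tg_0(t)$ is
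non-decreasing for large~$t$. By~\eqref{Hh} we have $g(t)\leq Cg_0(18t)$. So $g$ is
negligible, and hence so is $g\circ\exp$.

By~\eqref{shift}, the states $s=(j,I)$ for which $V_s$ meets $[Y,2Y]$ satisfy
$I\subset[x_0,9Y]$. Their number is thus $O(Y/\log Y)$. Since
$|V_s|\leq C(|I|+\int_Id)$, we have $|V_s|\min\{1,\bar d(I)\}\leq C(1+\int_Id)$.
Therefore
\[
\int_Y^{2Y}(g_{1,j}+g_{2,j})\leq CYg(Y)\leq C\int_Y^{2Y}g .
\]
By~\eqref{length} we also have $\int_Y^{2Y}g_{3,j}\leq\int_{Y/2}^{3Y}g(e^t)\,dt$,
and $e^tg(e^t)$ is non-decreasing. So all these functions are negligible.
\end{proof}

Let $\eta\in(0,c_0)$ be small. The constants $C$ below do not depend on~$\eta$.
There are $n_1$ and a set $K_1$ of positive measure on which
$\sum_{n\geq n_1}\Sigma(\exp^ny)\leq\eta$. Let $y^*\in K_1$ be a density point. For
$n\geq n_1$ the state $s=s(1,\exp^ny^*)$ is regular. By~\eqref{length}, the maps
$\log^n$ have uniformly bounded distortion on the corresponding intervals $V_s$,
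and the images shrink to~$y^*$. Taking $n$ large, we obtain a regular state $s_0$,
with $V_{s_0}$ as far to the right as we please, and a set $K\subset V_{s_0}$ such
that
\[
\meas K\geq(1-\eta)|V_{s_0}|,\qquad
\sum_{k=0}^\infty\Sigma(y_k)\leq\eta\quad\text{for }y\in K .
\]
Here $y_k=\exp^ky$.

Let $\Gamma_n$ be the set of sequences $(s_0,\dots,s_n)$ with $s_k=s(j_k,y_k)$ for
$1\leq k\leq n$, where $y\in K$ and $j_1,\dots,j_n\in\{1,\dots,N\}$. All states in
such a sequence are regular, and Lemma~\ref{pq} gives
\begin{equation}\label{sumD}
\sum_{k=0}^nD(p_{s_k},q_{s_k})\leq C\eta .
\end{equation}
Since $g_{2,j}(y_k)=0$, it follows from~\eqref{length} that
$\log V_{s_{k+1}}\subset V_{s_k}$. Since $g(y_k)\leq\eta$, it follows
from~\eqref{shift} that, for all~$j$,
\begin{equation}\label{close}
|\psi_j(x)-\rho x|\leq C\sqrt\eta\,y_k\qquad\text{for }x_0\leq x\leq9y_k .
\end{equation}
In particular, writing $s_k=(j_k,I_k)$, we have
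\begin{equation}\label{position}
|\rho x-y_k|\leq\tfrac1{10}y_k\qquad\text{for }x\in I_k .
\end{equation}

Put $\mathbf P(s_0,\dots,s_n)=\prod_{k<n}p_{s_k}(s_{k+1})$, and define $\mathbf Q$
in the same way using~$q$. For a sequence in $\Gamma_n$ the inclusions just noted
yield
\[
\mathbf Q(s_0,\dots,s_n)=\frac{|V_{s_n}|}{N^n|V_{s_0}|}
\prod_{k=1}^n\frac{|\log V_{s_k}|}{|V_{s_k}|}
\geq\frac{|\log^nV_{s_n}|}{N^n|V_{s_0}|}\prod_{k=1}^n\frac{\inf V_{s_k}}{\sup V_{s_k}}.
\]
By~\eqref{length}, the last product is at least $1-\eta$ if $V_{s_0}$ is far enough
to the right. For each choice of $j_1,\dots,j_n$ the intervals $\log^nV_{s_n}$
cover~$K$. Thus
\begin{equation}\label{Q}
\mathbf Q(\Gamma_n)\geq1-2\eta .
\end{equation}

We transfer this to $\mathbf P$ by Kakutani's argument~\cite{Kak}, in its version
for dependent variables; compare~\cite[Chapter~VII, \S6]{Shi}. Let $\Gamma_n'$
consist of the sequences $(s_0,\dots,s_k)\notin\Gamma_k$ with $1\leq k\leq n$ and
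$(s_0,\dots,s_{k-1})\in\Gamma_{k-1}$. Every system of transition probabilities gives
total mass $1$ to $\Gamma_n\cup\Gamma_n'$. We apply this to $p_s$, to $q_s$ and to
$\sqrt{p_sq_s}/(1-\frac12D(p_s,q_s))$. Using~\eqref{sumD}, the Cauchy-Schwarz
inequality and~\eqref{Q}, we obtain
\[
1-C\eta\leq\sum_{\Gamma_n\cup\Gamma_n'}\sqrt{\mathbf P\mathbf Q}
\leq\sqrt{\mathbf P(\Gamma_n)}+\sqrt{\mathbf Q(\Gamma_n')}
\leq\sqrt{\mathbf P(\Gamma_n)}+\sqrt{2\eta}.
\]
So $\mathbf P(\Gamma_n)\geq\frac12$ for all $n$ if $\eta$ is small.

Let $T_n$ be the union of the disjoint sets $\bigcap_{k=0}^nF^{-k}(G_{s_k})$, taken
over $\Gamma_n$. By~\eqref{tile} and induction, such a set has area at least
\[
\area(G_{s_0})\,\mathbf P(s_0,\dots,s_n)\prod_{k<n}\left(1+\frac1{x_{I_k}}\right)^{-2}.
\]
By~\eqref{position} the product is bounded below, and hence so is $\area(T_n)$. The
sets $T_n$ decrease and have finite area. Therefore $T=\bigcap_nT_n$ has positive
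area.

It remains to show that $z=e^\zeta\in A(f)\cap J(f)$ for $\zeta\in T$. Put
$\xi_k=\re F^k(\zeta)=\log|f^k(z)|$. Then $\xi_k\to\infty$ by~\eqref{position}.
Since $u_j^2$ is subharmonic, \eqref{energy} gives
\[
\log\log M(e^x,f)\leq\max_j\psi_j(x+1)+C .
\]
Given $k$, choose $y\in K$ corresponding to the inclusion $\zeta\in T_{k+1}$.
Then~\eqref{close} and~\eqref{position} yield
\[
\log\log M\big(e^{\xi_k/2},f\big)\leq\tfrac23y_k\leq\log\big(\tfrac12\xi_{k+1}\big).
\]
Hence $|f^n(z)|\geq M^n(e^{\xi_0/2},f)$ for all $n$, and $z\in A(f)$.

Suppose that $z\notin J(f)$. Then $\log|f^n|$ is positive and harmonic in a fixed
neighborhood of $z$ for large~$n$, and Harnack's inequality gives
$|(F^n)'(\zeta)|=O(\xi_n)$. But $|(F^n)'(\zeta)|\geq\prod_{k=1}^n(c_1\xi_k)$
by~\eqref{tile}. This contradiction completes the proof of Theorem~\ref{thm1}.

\section{An example}\label{sec4}

We prove Theorem~\ref{thm2}. As in~\cite{Cui}, we use a canonical product with
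zeros on rays. The criterion for measure zero used there needs a decreasing lower
bound for the angular size of the set where $f$ is bounded. A suitable bound need
not exist here, so we estimate the area directly.

Suppose that~\eqref{cond} fails. Let $h_0(x)=x\varepsilon_*(e^x)$ for $x\geq1$ and
$h_0(x)=0$ for $x<1$. Then $h_0$ is non-decreasing and unbounded. We regularize it
by putting
\[
h_1(x)=\inf_{t\geq0}\left(\frac{h_0(x-t)}2+\frac t{10}\right),\qquad
h(x)=\int_0^1h_1(tx)\,dt .
\]
Then $h_1$ is Lipschitz with $0\leq h_1'\leq\frac1{10}$, and $h(x)=0$ for $x\leq1$.
For $x>0$ we have $x^2h'(x)=\int_0^xth_1'(t)\,dt$. Thus $x^2h'(x)$ is
non-decreasing, $0\leq h'\leq\frac1{20}$, and for large~$x$
\begin{equation}\label{hprop}
h'(x)\geq\frac c{x^2},\quad\ |h''(x)|\leq\frac Cx,\quad\
c\min\left\{h_0\left(\frac x4\right),x\right\}\leq h(x)\leq\frac{h_0(x)}2 .
\end{equation}
Here $h'$ is Lipschitz and the bound for $h''$ holds almost everywhere. Put
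\[
\mu(x)=e^{\rho x+h(x)},\qquad\sigma(x)=\rho+h'(x),\qquad
\Pi_n(t)=\prod_{k=0}^{n-1}\frac\rho{\sigma(\mu^k(t))}\leq1 .
\]

\begin{lemma}\label{product}
We have $\Pi_n(t)\to0$ as $n\to\infty$ for almost all large $t$.
\end{lemma}

\begin{proof}
Write $t_n=\mu^n(t)$ and suppose that $\sum h'(t_n)<\infty$ on a set of large $t$
of positive measure. Integration by parts gives
\[
\int_Y^{2Y}\frac{h(\mu(t))}{\mu(t)}\,dt\leq C\int_{\mu(Y)}^{\mu(2Y)}\frac{h(x)}{x^2}\,dx
\leq C\int_Y^{2Y}\left(h'(\mu(t))+\frac1t\right)dt .
\]
Since $x^2h'(x)$ is non-decreasing, Lemma~\ref{bc} applies with $E=\mu$ and
$g_1(t)=h'(\mu(t))+1/t$. We obtain a compact set $K$ of positive measure on which
$\sum h(t_n)/t_n$ is bounded.

For $0\leq k\leq n$ let $y_{k,n}=\log^{n-k}(\rho t_n)$. Backward induction on $k$
shows that
\[
\tfrac12\rho t_k\leq y_{k,n}\leq2\rho t_k,\qquad\text{and}\quad
y_{k,n}=\rho t_k+h(t_k)+O(1)\ \text{ if }k<n .
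\]
In particular $y_{n-1,n+1}-y_{n-1,n}=O(1)$, so the increasing functions
$\varphi_n(t)=y_{0,n}$ converge uniformly to a continuous function~$\varphi$. On
$K$ we have
\[
\varphi_n'(t)=\rho\prod_{k=1}^n\frac{\sigma(t_{k-1})t_k}{y_{k,n}}
\geq\rho\prod_{k=1}^n\frac{\rho t_k}{\rho t_k+h(t_k)+C}\geq c .
\]
Thus $\meas\varphi_n(K)\geq c\meas K$. Every neighborhood of the compact set
$\varphi(K)$ contains $\varphi_n(K)$ for large~$n$, so $\meas\varphi(K)>0$.

For $y=\varphi(t)$ we have $\frac12\rho t_n\leq\exp^ny\leq Nt_n$. Hence
$g_1(y)=h(y/N)/y$ has a finite sum along $(\exp^ny)$ for $y\in\varphi(K)$.
By~\eqref{hprop}, $g_2(y)=\min\{1,h_0(y)/y\}$ satisfies $g_2(y)\leq Cg_1(4Ny)$.
Lemma~\ref{bc}, with $E=\exp$, now shows that~\eqref{cond} holds, a contradiction.
\end{proof}

Define $r_k$ by $\mu(\log r_k)=k$ and let
\[
f(z)=c_*\prod_{k=1}^\infty\left(1+\left(\frac z{r_k}\right)^N\right),
\]
with $c_*>0$ to be chosen. Since $\rho+\frac1{20}<N$, the product converges and has
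finite order. For $\zeta=x+i\theta$ with $\tau=\pi/N-|\theta|>0$, integration by
parts gives the following branch of $\log f(e^\zeta)$:
\begin{equation}\label{Fint}
F(\zeta)=\log c_*+\int_\R\lfloor\mu(x+t)\rfloor\,\mathcal K(t-i\theta)\,dt,\qquad
\mathcal K(w)=\frac N{1+e^{Nw}}.
\end{equation}
The derivative $F'$ is the same integral with $-\mathcal K'$ in place
of~$\mathcal K$. We extend $F$ with period $2\pi i/N$.

For $|t|\leq1$ we have $|\mathcal K(t-i\theta)|\leq C/(|t|+\tau)$ and
$|\mathcal K'(t-i\theta)|\leq C/(|t|+\tau)^2$. For $|t|\geq1$ both are at most
$C\min\{1,e^{-Nt}\}$. So omitting the integer part changes $F$ and $F'$ by
$O(x+1/\tau)$ for large~$x$. By~\eqref{hprop},
\[
\left|\frac{\mu(x+t)}{\mu(x)}-e^{\sigma(x)t}\right|\leq\frac{Ct^2}x\,e^{\rho t+|t|/20}
\qquad\text{for }t\in\R .
\]
Moreover, $\int_\R e^{\sigma t}\mathcal K(t-i\theta)\,dt=\pi e^{i\sigma\theta}/\sin(\pi\sigma/N)$
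for $0<\sigma<N$. We conclude that, uniformly for $\tau\geq1/x$,
\begin{equation}\label{asymp}
F(\zeta)=\frac{\pi\mu(x)}{\sin(\pi\sigma(x)/N)}
\left(e^{i\sigma(x)\theta}+O\left(\frac1x\right)\right),\quad\
\frac{F'(\zeta)}{F(\zeta)}=\sigma(x)+O\left(\frac1x\right).
\end{equation}
In particular, $\log\log M(e^x,f)=\log F(x)=\rho x+h(x)+O(1)$. As
$h\leq\frac12h_0$ and $h_0\to\infty$, this gives~\eqref{growth}.

Next we show that $f$ is bounded on the rays where $z^N<0$. Take $\tau=x^{-3}$. Then
$\re\mathcal K(t-i\theta)$ has the sign of $t^*-t$, where
$t^*=-\frac1N\log\cos N\tau$ is small and positive. Write
\[
\mu(x+t)=e^{\rho(x+t)+h(x+t^*)}+e^{\rho(x+t)}\big(e^{h(x+t)}-e^{h(x+t^*)}\big).
\]
The first term contributes $\pi e^{\rho x+h(x+t^*)}\cos\rho\theta=O(\tau\mu(x))$ to
$\re F$. The product of the second term with $\re\mathcal K$ is nowhere positive,
and by~\eqref{hprop} it is at most $-c\mu(x)/x^2$ for $1\leq t\leq2$. Hence
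\[
\re F(\zeta)\leq\mu(x)\big(Cx^{-3}-cx^{-2}\big)+O(x^3)<0
\]
for large $x$. Since $|f(re^{i\theta})|$ decreases as $|\theta|$ increases from $0$
to $\pi/N$, the claim follows.

The logarithmic derivative of $\prod(1+w/r_k^N)$ can vanish only for $w<0$. So the
critical points of $f$ lie on the above rays or at~$0$, and the critical values are
bounded. By the Denjoy-Carleman-Ahlfors theorem there are only finitely many
asymptotic values. Thus $f\in B$. We choose $c_*$ so small that the critical and
finite asymptotic values have modulus less than $\frac12$, and that $|f|<\frac12$ on
the rays and for $|z|\leq e^{100}$. As $|f|$ is monotone in $|\theta|$ and increases
on the positive axis, $A_1$ has exactly one component in each of the $N$ sectors
between the rays.

Let $W=\{\zeta:|f(e^\zeta)|>1\}$. By~\cite[section~2]{EL}, $F$ maps each component
of $W\subset\C$ conformally onto the right half-plane, and
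\begin{equation}\label{EL}
|F'|\geq\frac{\re F}{4\pi}\quad\text{in }W .
\end{equation}
Let $S$ be the set of points whose orbit under $F$ stays in~$W$. The closed unit
disk is forward invariant and disjoint from $J(f)$. Hence
$I(f)\cup J(f)\subset\exp S$, and it suffices to prove that $\area S=0$.

\begin{lemma}\label{thin}
For large $\xi$, the part of $S$ in the annulus
$\{\zeta\in\Cyl:\xi\leq\re\zeta\leq2\xi\}$ has area $O(\sqrt\xi)$.
\end{lemma}

\begin{proof}
Let $G$ be the set where $x\geq\xi$ and, modulo $2\pi/N$,
\[
|\theta|\leq\frac\pi{2\sigma(x)}-\frac1{\sqrt x}.
\]
By~\eqref{asymp}, $W\setminus G$ meets the circle $\re\zeta=x\geq\xi$ in a set of
length $O(1/\sqrt x)$, and
\begin{equation}\label{onG}
\frac{c\mu(x)}{\sqrt x}\leq\re F(\zeta)\leq C\mu(x)\quad\text{for }\zeta\in G .
\end{equation}
Let $S_n$ be the set of points $\zeta_0$ in the annulus for which
$\zeta_k=F^k(\zeta_0)\in G$ for $0\leq k<n$. We estimate the density at $w\in\Cyl$
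of the image under $F^n$ of area on~$S_n$. This density is
$\sum|(F^n)'(\zeta_0)|^{-2}$, summed over the $\zeta_0\in S_n$ with $\zeta_n=w$.

Write $\re w=\mu^n(t)$ and $t_k=\mu^k(t)$. Backward induction using~\eqref{onG}
shows that $\re\zeta_k=t_k+O(\log t_k)$ for $k\leq n$. In particular, the sum is
empty unless $\xi/2\leq t\leq3\xi$. Given $\zeta_{k+1}$, each of its representatives
$\zeta_{k+1}+2\pi il$ in $\C$ is the value of the branch~\eqref{Fint} at no more
than $N$ points $\zeta_k\in\Cyl$. Also,
\[
\sum_{l\in\Z}\frac1{|\zeta_{k+1}+2\pi il|^2}\leq
\frac1{2\re\zeta_{k+1}}+\frac1{(\re\zeta_{k+1})^2}.
\]
So~\eqref{asymp} and~\eqref{hprop} give
\[
\sum_{\zeta_k}\frac1{|F'(\zeta_k)|^2}\leq
\frac\rho{\sigma(t_k)^2t_{k+1}}\left(1+\frac{C\log t_k}{t_k}\right).
\]
Since $\mu'(t_k)=\sigma(t_k)t_{k+1}$, the density at $w$ is at most
$C\,\Pi_n(t)/(\mu^n)'(t)$. Consequently
\[
\area S_n\leq C\int_{\xi/2}^{3\xi}\Pi_n(t)\,dt,\qquad
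\area\big(S_n\cap F^{-n}(W\setminus G)\big)\leq C\int_{\xi/2}^{3\xi}\frac{dt}{\sqrt{\mu^n(t)}}.
\]
The first bound tends to $0$ by Lemma~\ref{product}. The sum of the second over
$n\geq0$ is $O(\sqrt\xi)$. A point of $S$ in the annulus lies either in all $S_n$ or
in one of the sets $S_n\cap F^{-n}(W\setminus G)$, so the lemma follows.
\end{proof}

We now regard $S$ as a subset of $\C$. There is a $c>0$ such that the complement of
$S$ has density at least $c$ in every disk $B(w,\frac14\re w)$ with $\re w\geq100$.
For large $\re w$ this follows from Lemma~\ref{thin}. For bounded $\re w$ it holds
because $|f|<\frac12$ on the rays.

Let $\zeta\in S$ and $w_n=F^n(\zeta)$, so that $\re w_n\geq100$. The branch of the
inverse of $F^n$ which sends $w_n$ to $\zeta$ is univalent in the right half-plane.
By Koebe's theorem it has uniformly bounded distortion on $B(w_n,\frac14\re w_n)$.
The image of this disk contains, and is contained in, disks about $\zeta$ with radii
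comparable to $\re w_n/|(F^n)'(\zeta)|$. These radii tend to $0$ by~\eqref{EL}. Thus
no point of $S$ is a density point of~$S$, and $\area S=0$. This proves
Theorem~\ref{thm2}.

\end{document}
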